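# Darboux transformations for the Manin-Radul supersymmetric KdV equation: two ordinary determinants suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every normalized Darboux operator of the Manin-Radul supersymmetric KdV equation is a product of two vectorial transformations of Liu-Mañas type, each given by an ordinary determinant. A superdeterminant of type $(p|q)$ can always be traded for determinants of sizes $q$ and $p(2q+1)$. We also determine exactly which operators are given by a single Liu-Mañas transformation, and relate the answer to the KdV reduction. Solutions dressed from the vacuum show that the total size $2pq+p+q$ is optimal up to a factor of two.

## 1 Introduction

The Darboux theory of the Manin-Radul supersymmetric Korteweg-de Vries equation (MRSKdV) [1] began with a first order transformation due to Liu [2]. Liu and Mañas then found a vectorial transformation that needs only an ordinary determinant [3], as well as super Wronskian formulas [4]. Shaw and Tu recovered the former by iteration [5], and it was later adapted to related equations [6]. Li and Nimmo [7] obtained a wider class of solutions, in terms of superdeterminants, from wave functions of both parities and diagonal spectral matrices. Li, Shemyakova and Voronov [8] described monic intertwining operators on the superline by super Wronskians. These works do not determine how much of the theory is within reach of ordinary determinants.

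Let $\Lambda$ be the complex Grassmann algebra with generators $\gamma_1,\dots,\gamma_N$, even part $\Lambda_0$ and maximal ideal $\mathfrak m$. Reduction modulo $\mathfrak m$ gives the *body*. All functions of $(\vartheta,x,t)$ are $\Lambda$-valued germs at the origin $o$, smooth or holomorphic in $x,t$. With $D=\partial_\vartheta+\vartheta\partial$ and $\partial=\partial_x$, the equations for an odd field $\alpha$ and an even field $u$ are
$$
4\alpha_t=(\alpha_{xx}+3\alpha D(\alpha)+6\alpha u)_x,\qquad 4u_t=(u_{xx}+3u^2+3\alpha D(u))_x. \tag{1}
$$
They are equivalent to $L_t=[B,L]$, where
$$
L=\partial^2+\alpha D+u,\qquad B=(L^{3/2})_+=\partial^3+\tfrac32(\alpha D+u)\partial+\tfrac34(\alpha_xD+u_x). \tag{2}
$$
A *Darboux operator* from a solution $(\alpha,u)$ to a solution $(\hat\alpha,\hat u)$ is an even pseudodifferential operator $T=1+\sum_{j\ge1}\tau_jD^{-j}$ such that
$$
TL=\hat LT,\qquad T_t=\hat BT-TB,\qquad T\chi(L)\ \text{is differential} \tag{3}
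$$
for some monic $\chi\in\mathbb C[\lambda]$. These operators are closed under composition. They include all binary transformations, and the operators $PL^{-d}$ with $P$ a monic differential intertwiner of order $4d$. Other orders reduce to this case (Corollary 1).

Our aim is to show that the theorem of [3] generates all of them, and to find at what cost. There are three results.

1. Every Darboux operator is a transformation of [3] preceded by the mirror image of another one. The sizes of the two determinants are bounded independently of $N$ (Theorem 1).
2. One transformation of [3] is enough exactly when $T$ acts trivially on one of the two KdV components of the body (Theorem 2).
3. The size bounds in both theorems have the correct order of growth, already for solutions dressed from the vacuum (Theorem 3).

For diagonal spectral matrices, the first result amounts to regrouping the rank one steps of [7]. In general such steps do not exist, because an even supermatrix over $\Lambda$ need not be triangularizable.

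We use the operator calculus of [5]. We also use the idea, due to Sakhnovich [9] and reviewed in [10], of writing a Darboux matrix as a transfer function. Realizations of such functions are classical [11], and they were studied over Grassmann algebras in [12]. The new ingredient is the removal of odd states from a realization.

The transformations and the first two theorems occupy §2, which ends with the KdV reduction. Dressings of the vacuum and the lower bounds are treated in §3, and §4 collects some remarks.

## 2 Vectorial Darboux transformations and ordinary determinants

A bar denotes the parity involution, so that $Df=D(f)+\bar fD$ as operators. We write $P(f)$ for the result of applying a differential operator $P$ to $f$. Subscripts $\pm$ denote the differential and negative parts of an operator. For differential $P$ one has $(PfD^{-1}g)_-=P(f)D^{-1}g$.

Take $p$ even and $q$ odd indices, and constant even supermatrices $A,M$ of this format. Let $b$ be a row whose entry $b_i$ has the parity of $i$. Let $\beta$ be a column whose entry $\beta_i$ has the opposite parity, and put $K=D^{-1}\beta$. The linear system and its adjoint are
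$$
L(b)=bA,\qquad b_t=B(b), \tag{4}
$$
$$
KL=Q+MK,\qquad KB=R-K_t, \tag{5}
$$
where $Q=(KL)_+$ and $R=(KB)_+$. The first equation in (5) says that $\beta_{xx}+D(\alpha\beta)+u\beta=\bar M\beta$, and
$$
Q=\sum_{j=0}^3Z_jD^j,\qquad Z=(Z_0,Z_1,Z_2,Z_3)=\big(-D(\beta_x)-\bar\beta\alpha,\ -\bar\beta_x,\ D(\beta),\ \bar\beta\big).
$$
Let $W$ be the matrix with rows $D^i(b)$, $0\le i\le 3$. We give the indices $0,1,2,3$ their natural parities. Both systems are compatible by (1). Their solutions are therefore determined by $W|_o$ and $Z|_o$, which can be arbitrary even supermatrices.

The next two propositions are due to [3] for $q=0$, and to [7] for diagonal $A,M$. We need them without these restrictions.

**Proposition 1.** *There is an even supermatrix $V$, with any prescribed value at $o$, such that*
$$
D(V)=\beta b,\qquad V_t=R(b). \tag{6}
$$
*The matrix $VA-MV-Q(b)$ is constant.*

**Proof.** Multiply (5) by $D$ on the left and apply the result to $b$. This gives
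$$
D(Q(b))=\beta bA-\bar M\beta b,\qquad D(R(b))=(\beta b)_t.
$$
The second identity is the compatibility condition of (6). The first says that $D(VA-MV-Q(b))=0$.

Differentiating $KL=Q+MK$ in $t$, with $L_t=[B,L]$, yields $Q_t=RL-QB-MR$. Hence $Q(b)_t=V_tA-MV_t$. $\square$

**Proposition 2.** *Suppose that $V$ is invertible and that $VA-MV=Q(b)$. Then $T=1-bV^{-1}K$ is a Darboux operator from $(\alpha,u)$ to the solution*
$$
\hat\alpha=\alpha-2D^3(\ln\operatorname{Ber}V),\qquad
\hat u=u+(\alpha+\hat\alpha)D(\ln\operatorname{Ber}V)+2\big(bV^{-1}D(\beta)\big)_x. \tag{7}
$$

**Proof.** Put $f=bV^{-1}$ and $\hat K=D^{-1}\bar V^{-1}\beta$. By (6),
$$
Kb=V-D^{-1}\bar VD, \tag{8}
$$
so $K(1+b\hat K)=V\hat K$. It follows that $T^{-1}=1+b\hat K$ and $KT^{-1}=V\hat K$. From (5),
$$
TL=L-fQ-fMK,\qquad T_t+TB=B-fR-f_tK.
$$
Therefore
$$
(TLT^{-1})_-=f\,(VA-Q(b)-MV)\hat K=0,\qquad \big((T_t+TB)T^{-1}\big)_-=(b_t-fV_t-f_tV)\hat K=0.
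$$
Thus $\hat L=TLT^{-1}$ and $\hat B=(T_t+TB)T^{-1}$ are differential. Moreover $\hat B=(TBT^{-1})_+=(\hat L^{3/2})_+$ and $\hat L_t=[\hat B,\hat L]$.

Comparing coefficients in $\hat LT=TL$ shows that $\hat L$ has the form (2), with
$$
\hat\alpha=\alpha-2\tau_{1,x},\qquad \hat u=u+(\alpha+\hat\alpha)\tau_1-2\tau_{2,x}. \tag{9}
$$
Here $\tau_2=-fD(\beta)$ and $\tau_1=-f\bar\beta=D(\ln\operatorname{Ber}V)$, by the formula $\delta\ln\operatorname{Ber}V=\operatorname{str}(V^{-1}\delta V)$.

Finally, $(T\chi(L))_-=-f\chi(M)K$. Since $\Lambda$ is finite dimensional, $\chi(M)=0$ for some monic $\chi\in\mathbb C[\lambda]$. $\square$

We say that such a $T$ has *type* $(p|q)$ and *size* $p+q$. It is *ordinary* if $p=0$ or $q=0$. In that case the entries of $V$ commute and $\operatorname{Ber}V=(\det V)^{\pm1}$.

Type $(n|0)$ is the transformation of [3], transposed. The statement there has $2\hat\alpha$ in place of $\alpha+\hat\alpha$, but the formula in its proof agrees with (7).

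Type $(0|n)$ is its mirror image. Indeed, the formal adjoint $L\mapsto L^\dagger$ induces the symmetry $(\alpha,u)\mapsto(-\alpha,u+D(\alpha))$ of (1). It takes data $(b,\beta,V)$ of type $(0|n)$ to the data $(\beta^{\rm t},b^{\rm t},V^{\rm t})$ of type $(n|0)$.

**The symbol.** The operator $D^jL^{-k}$ is monic of order $j-4k$. Hence every Darboux operator has unique expansions
$$
D^iT=\sum_{k\ge0}\sum_{j=0}^3G^{(k)}_{ij}D^jL^{-k},\qquad 0\le i\le3. \tag{10}
$$
Put $G_T(\lambda)=\sum_kG^{(k)}\lambda^{-k}$. This is an even supermatrix, $\chi G_T$ is a polynomial in $\lambda$, and $H_T=G_T(\infty)$ is lower unitriangular. The intertwining relation gives $G_{T_2T_1}=G_{T_2}G_{T_1}$.

The *symbol* of $T$ is $g_T=H_T^{-1}G_T|_o$. It satisfies
$$
g_{T_2T_1}=(H^{-1}g_{T_2}H)\,g_{T_1},\qquad H=H_{T_1}|_o. \tag{11}
$$
Symbols belong to the group $\mathcal G$ of even $4\times4$ supermatrices $g$ over $\Lambda\otimes\mathbb C(\lambda)$ with $g(\infty)=1$. A *realization of type $(p|q)$* of $g\in\mathcal G$ is a formula
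$$
g=1-C(\lambda-M)^{-1}Z
$$
with constant even supermatrices $C,M,Z$, where $M$ has $p$ even and $q$ odd indices. These indices are called *states*.

Suppose that a row of $1-g$ has a monic denominator of degree $d$ over $\Lambda_0$. Then it is realized by a companion matrix on $d$ states, all with the parity of that row. Taking direct sums, we see that every $g\in\mathcal G$ has a realization.

**Proposition 3.** *For every seed solution, $T\mapsto g_T$ is a bijection from the Darboux operators starting at that seed onto $\mathcal G$. The operator $T$ has type $(p|q)$ if and only if $g_T$ has a realization of type $(p|q)$.*

**Proof.** Let $T$ be as in Proposition 2. Iterating (5) gives $K=\sum_{k\ge0}M^kQL^{-k-1}$, and we have $(D^iT)_-=-D^i(f)K$. Hence
$$
G_T=H_T-F(\lambda-M)^{-1}Z,
$$
where $F$ has rows $D^i(f)$. By (8), $Tb=fD^{-1}\bar VD$ as operators. Multiplying by $D^i$ and comparing the coefficients of $D^0$, we obtain $H_TW=FV$. So $g_T$ has the realization $(WV^{-1}|_o,\,M,\,Z|_o)$.

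Conversely, let $(C,M,Z)$ be a realization, and put $A=M+ZC$. Solve (4), (5) and (6) with the values $C$, $Z$ and $1$ at $o$. Then $Q(b)|_o=ZC=A-M$. By Proposition 1 the hypotheses of Proposition 2 hold, and the resulting operator has the given symbol.

It remains to prove injectivity. For $\lambda\in\mathbb C$, consider the solutions $\psi_j$ of $L(\psi)=\lambda\psi$, $\psi_t=B(\psi)$ whose Wronski matrix $Y(\lambda)=(D^i(\psi_j))$ equals $1$ at $o$. On a fixed neighbourhood of $o$, both $Y$ and $Y^{-1}$ are entire in $\lambda$. Since $T\chi(L)$ maps solutions to solutions,
$$
G_TY=\hat Y\cdot G_T|_o .
$$
If $g_{T_1}=g_{T_2}$, it follows that $G_{T_2}G_{T_1}^{-1}$ is entire in $\lambda$. By Liouville's theorem it equals its value at infinity, which is lower unitriangular. The top rows of $G_{T_1}$ and $G_{T_2}$ therefore agree, and $T_1=T_2$. $\square$

By (11), Darboux operators have inverses of the same kind. Also, a factorization of $g_T$ lifts to a factorization of $T$ with factors of the same types.

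**Lemma 1.** *Split the states of a realization into blocks $X$ and $S$, where $S$ consists of $s$ odd states.*

*(a) If $Z_S=0$, and $M_{SX}$ vanishes outside the columns of $r$ even states, then $S$ can be replaced by $rs$ even states.*

*(b) If $Z_S$ and $M_{SX}$ have entries in $\mathfrak m$, then $S$ can be replaced by $Ns$ even states.*

*Both statements also hold with $C_S$, $M_{XS}$ and rows in place of $Z_S$, $M_{SX}$ and columns. The blocks $C_X,M_{XX},Z_X$ do not change.*

**Proof.** We shall find an $s\times k$ matrix $\Gamma$ with odd entries such that
$$
M_{SS}\Gamma=\Gamma M',\qquad M_{SX}=\Gamma M'',\qquad Z_S=\Gamma Z'.
$$
Here $M',M'',Z'$ are even supermatrices when the $k$ new states are declared even. Given these, set
$$
\tilde C=(C_X,\ C_S\Gamma),\qquad \tilde M=\begin{pmatrix}M_{XX}&M_{XS}\Gamma\\ M''&M'\end{pmatrix},\qquad \tilde Z=\begin{pmatrix}Z_X\\ Z'\end{pmatrix}.
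$$
With $J=\operatorname{diag}(1,\Gamma)$ we have $\tilde C=CJ$, $J\tilde M=MJ$ and $J\tilde Z=Z$. So the realized function is the same.

In case (a), let $\Xi$ be the $s\times r$ part of $M_{SX}$ in the given columns, and take
$$
\Gamma=(\Xi,\ M_{SS}\Xi,\ \dots,\ M_{SS}^{s-1}\Xi).
$$
The entries of $M_{SS}$ lie in the central ring $\Lambda_0$, so the Cayley-Hamilton theorem provides a block companion matrix $M'$. We take $Z'=0$, and $M''$ consisting of one $r\times r$ identity block and zeros.

In case (b), take $\Gamma=(\gamma_11_s,\dots,\gamma_N1_s)$ and $M'=\operatorname{diag}(M_{SS},\dots,M_{SS})$. The matrices $M''$ and $Z'$ exist because the $\gamma_i$ generate $\mathfrak m$.

For the dual statements, reverse the order of all products. $\square$

We come to the two main theorems.

**Theorem 1.** *Every Darboux operator factors as $T=T_2T_1$, with $T_1$ of type $(0|m)$ and $T_2$ of type $(n|0)$.*

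*(a) If $T$ has type $(p|q)$, one can take $m=q$ and $n=p(2q+1)$.*

*(b) If (3) holds with $\deg\chi=d$, one can take $m=2d$ and $n=6d$.*

**Proof.** (a) Write a realization of $g=g_T$ in blocks, with subscript $0$ for the even states and $1$ for the odd states. Put $A=M+ZC$. The function
$$
g_1=1-C_1(\lambda-M_{11})^{-1}Z_1
$$
has type $(0|q)$, and its inverse is $1+C_1(\lambda-A_{11})^{-1}Z_1$.

For a column $v$, define
$$
y=(\lambda-A_{11})^{-1}Z_1v,\qquad \binom{r_0}{r_1}=(\lambda-M)^{-1}Z(v+C_1y),\qquad e=r_1-y.
$$
Then $gg_1^{-1}v=v-C_0r_0-C_1e$, and
$$
(\lambda-M_{00})r_0=M_{01}e+A_{01}y+Z_0v,\qquad(\lambda-M_{11})e=M_{10}r_0,\qquad(\lambda-A_{11})y=Z_1v.
$$
Hence $gg_1^{-1}$ has the realization
$$
(C_0,\ C_1,\ 0),\qquad\begin{pmatrix}M_{00}&M_{01}&A_{01}\\ M_{10}&M_{11}&0\\0&0&A_{11}\end{pmatrix},\qquad\begin{pmatrix}Z_0\\0\\Z_1\end{pmatrix}.
$$
Lemma 1(a) replaces the middle block by $pq$ even states. After this step, the columns of the last block still vanish in $C$, and outside that block they are nonzero only in the first $p$ rows. The dual of Lemma 1(a) therefore replaces the last block by another $pq$ even states. So $gg_1^{-1}$ has type $(p+2pq|0)$, and Proposition 3 applies.

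(b) Group the indices of $g$ by parity, and write
$$
g=\begin{pmatrix}g_{ee}&g_{eo}\\ g_{oe}&g_{oo}\end{pmatrix}
=\begin{pmatrix}g_{ee}-g_{eo}g_{oo}^{-1}g_{oe}&g_{eo}g_{oo}^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ g_{oe}&g_{oo}\end{pmatrix}.
$$
The right factor differs from $1$ in two odd rows, with denominator $\chi$. The left factor differs from $1$ in two even rows, with the monic denominator $\chi\det(\chi g_{oo})$ of degree $3d$. Realizing these rows gives the types $(0|2d)$ and $(6d|0)$. $\square$

**Corollary 1.** *Let a monic differential operator $P$, of any order, satisfy the first two relations in (3). Then $(\hat\alpha,\hat u)$ is obtained from $(\alpha,u)$ by at most three first order transformations followed by two ordinary ones.*

**Proof.** Choose an invertible even wave function $\psi$ with $\lambda=0$, and put $E=D-D(\psi)/\psi$. Then $L=E'E$ with $E'$ monic of order three. The transformation of [2] leads to the Lax operator $EE'$. The operator $PE'=PLE^{-1}$ is a monic intertwiner from this new solution to $(\hat\alpha,\hat u)$, and its order exceeds that of $P$ by three. After at most three such steps the order is divisible by four, and Theorem 1(b) applies. $\square$

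To describe a single transformation, reduce modulo $\mathfrak m$ and write $\psi_0+\vartheta\psi_1$ as a column. Then
$$
D=\begin{pmatrix}0&1\\ \partial&0\end{pmatrix},\qquad \vartheta=\begin{pmatrix}0&0\\1&0\end{pmatrix},
$$
and every even operator $P$ becomes diagonal. Denote its lower diagonal entry by $P^\flat$. The map $P\mapsto P^\flat$ is multiplicative, and
$$
L^\flat=\partial^2+U,\qquad B^\flat=\partial^3+\tfrac32U\partial+\tfrac34U_x,\qquad U=(u+D(\alpha))_{\rm body}.
$$
In particular, $U$ solves the KdV equation.

**Theorem 2.** *For a Darboux operator $T$ the following are equivalent:*

*(i) $T$ has type $(n|0)$ for some $n$;*

*(ii) $T^\flat=1$ at $t=0$;*

*(iii) the odd-odd block of $g_T$ has body $1$.*

*In this case $T^\flat=1$ for all $t$, and $\hat U=U$. If $T$ also has type $(p|q)$, one can take $n=p+Nq$.*

**Proof.** Assume (i). Modulo $\mathfrak m$, the objects $b$ and $V$ do not depend on $\vartheta$, while $\beta$ is a multiple of $\vartheta$. Since $D^{-1}\vartheta=\operatorname{diag}(\partial^{-1},0)$, we get $T^\flat=1$. This gives (ii) and $\hat U=U$.

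Next take the upper right entries of (10) for $i=1,3$. They read
$$
T^\flat=\sum_k\big(G^{(k)}_{11}+G^{(k)}_{13}\partial\big)(L^\flat)^{-k},\qquad
\partial T^\flat=\sum_k\big(G^{(k)}_{31}+G^{(k)}_{33}\partial\big)(L^\flat)^{-k},
$$
with the coefficients replaced by their bodies. These expansions are unique, and the body of a constant even supermatrix is block diagonal. So (ii) implies (iii).

Assume (iii), and take a realization of type $(p|q)$. Denoting bodies by a circle, we have $C_1^\circ(M_{11}^\circ)^kZ_1^\circ=0$ for all $k\ge0$. Let $S'\subset\mathbb C^q$ be spanned by the columns of the matrices $(M_{11}^\circ)^kZ_1^\circ$, and let $S$ be a complement.

In a basis adapted to $S'\oplus S$, the blocks $Z_S$, $M_{SS'}$ and $C_{S'}$ have entries in $\mathfrak m$. So do all blocks of $M$ joining states of different parities. Lemma 1(b) therefore removes $S$. Then $S'$ is the only odd block left, and the dual of Lemma 1(b) removes it. The result has $p+Nq$ states, all even. $\square$

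**Reduction to KdV.** A complex solution $U$ of KdV gives the solution $(0,U)$ of (1). For these seeds, and for seeds whose $U$ is not algebro-geometric, Theorem 2 becomes a criterion on the solutions themselves.

**Corollary 2.** *Suppose that the seed is $(0,U)$, or that at $t=0$ the only differential operators commuting with $\partial^2+U$ are its polynomials. Then a Darboux transform of the seed is produced by one transformation of [3] if and only if $\hat U=U$.*

**Proof.** Necessity is part of Theorem 2. If $\hat U=U$, then $T^\flat$ commutes with $L^\flat$ and with $\partial_t-B^\flat$.

In the first case, let $S$ be $T^\flat$ regarded as an operator on the superline, with $\partial=D^2$. In the second case, $T^\flat\chi(L^\flat)=\chi_1(L^\flat)$ at $t=0$ for a monic polynomial $\chi_1$, and we put $S=\chi_1(L)\chi(L)^{-1}$.

Either way, $S$ is a Darboux operator from the seed to itself, and $TS^{-1}$ satisfies (ii). $\square$

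For arbitrary pairs of solutions, $U$ is the only obstruction that can be seen at a point.

**Corollary 3.** *Let two solutions have the same $U$, and let $k\ge0$. Some transformation of [3] takes the first to a solution with the same $k$-jet at $o$ as the second. In particular, every solution is matched to any order by a transform of the KdV solution $(0,U)$.*

**Proof.** Work at $t=0$. Solving recursively for the coefficients, conjugate $\partial^2$ to each of $L$ and $\hat L$ by an even monic operator of order zero. Multiplying one of the two on the right by a constant series in $\partial^{-1}$, we can make their $\flat$-parts equal. Their quotient $T_\infty$ satisfies $T_\infty L=\hat LT_\infty$ and $T_\infty^\flat=1$.

Formula (10) gives $T_\infty$ a formal symbol with property (iii). Truncate this symbol after $\lambda^{-d}$. By Theorem 2, the truncation defines an operator $T$ of type $(n|0)$, leading to some Lax operator $L'$.

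The operator $S=TT_\infty^{-1}=1+\sum_j\sigma_jD^{-j}$ satisfies $S\hat L=L'S$, and $G_S|_o$ is constant up to $O(\lambda^{-d-1})$. Write $D^i=\sum_{l\le i/4}P_lL'^{\,l}$ with $\operatorname{ord}P_l\le3$. Then $D^iS=\sum_lP_lS\hat L^l$. Hence the coefficient of $D^{-j}$ in $D^iS$ vanishes at $o$ whenever $j\ge1$ and $i+j\le4d$.

That coefficient is $D^i(\sigma_j)$ plus a combination of the $D^m(\sigma_{i+j-m})$ with $m<i$. By induction on $i$, $D^i(\sigma_j)|_o=0$ for $i+j\le4d$. By (9), the $D$-derivatives of the two solutions agree at $o$ up to order $4d-4$. For large $d$, equations (1) give the agreement of the remaining derivatives. $\square$

## 3 Exact solutions of the MRSKdV

For the vacuum $\alpha=u=0$ the data are elementary. Put $\eta=\kappa x+\kappa^3t$, and regard $\mathsf c=\cosh\eta$ and $\mathsf s=\kappa^{-1}\sinh\eta$ as entire functions of $\lambda=\kappa^2$. Let $C_j$ now denote the rows of $C$, and $Z_j$ the columns of $Z$. A realization then gives
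$$
b=(C_0+\vartheta C_1)\mathsf c(A)+(C_2+\vartheta C_3)\mathsf s(A),\qquad
\beta=\mathsf c(\bar M)(\bar Z_3+\vartheta Z_2)-\mathsf s(\bar M)(\bar Z_1+\vartheta Z_0),
$$
with $A=M+ZC$. The potential $V$ follows from (6).

To illustrate Theorem 2, fix $\kappa\in\mathbb C$ and let
$$
\epsilon=\gamma_1\gamma_2+\dots+\gamma_{2k-1}\gamma_{2k},\qquad k=\lfloor N/2\rfloor. \tag{12}
$$
The data $b=\vartheta e^\eta$, $\beta=2\kappa\epsilon e^\eta$, $V=1+\epsilon e^{2\eta}$ have type $(0|1)$, with $A=M=\kappa^2$. They give
$$
\hat\alpha=2\vartheta\big(\ln(1+\epsilon e^{2\eta})\big)_{xx},\qquad \hat u=0.
$$
The same solution comes from the data of type $(k|0)$
$$
b_j=\vartheta\gamma_{2j}e^\eta,\qquad \beta_i=2\kappa\gamma_{2i-1}e^\eta,\qquad V_{ij}=\delta_{ij}-\gamma_{2i-1}\gamma_{2j}e^{2\eta},
$$
for which $\det V=(1+\epsilon e^{2\eta})^{-1}$.

Our second example lies outside the class of [7]. Take $N\ge4$ and
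$$
M=\begin{pmatrix}0&\gamma_1\\ \gamma_2&0\end{pmatrix},\qquad A=\begin{pmatrix}1&\gamma_3\\ \gamma_4&1\end{pmatrix},\qquad C=\binom{1_2}{0},\qquad Z=(A-M,\ 0).
$$
Every realization satisfies $\operatorname{Ber}g=\operatorname{Ber}(\lambda-A)/\operatorname{Ber}(\lambda-M)$. For this operator of type $(1|1)$ we find
$$
\operatorname{Ber}g=\Big(1+\frac{\gamma_1\gamma_2}{\lambda^2}\Big)\Big(1-\frac{\gamma_3\gamma_4}{(\lambda-1)^2}\Big).
$$
Diagonal spectral matrices, or any chain of rank one binary steps, would make $\operatorname{Ber}g$ a product of factors $(\lambda-a)^{\pm1}$ with $a\in\Lambda_0$. Such a product with body $1$ has only simple poles modulo $\mathfrak m^4$. So this operator is not of that kind.

Theorem 1 nevertheless writes it with ordinary determinants of sizes $1$ and $3$, and this total is minimal. Indeed, a chain of ordinary transformations of total size $d$ gives $\operatorname{Ber}g$ a monic denominator of degree $d$. The body of that denominator must have double zeros at $0$ and at $1$, so $d\ge4$.

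The following lower bounds concern solutions. They allow any Darboux operator that produces the given solution.

**Theorem 3.** *(a) Let $p,q\ge1$. For a suitable $N$, some solution of type $(p|q)$ over the vacuum cannot be reached from the vacuum by any chain of ordinary transformations of total size less than $pq+p+q$.*

*(b) Let $N\ge2$ and $q\ge1$. Some solution of type $(0|q)$ over the vacuum has $\hat U=0$, and every transformation of type $(n|0)$ producing it from the vacuum has $n\ge\frac12q\lfloor N/2\rfloor$.*

**Proof.** Let $T$ have symbol $g=1-h(\lambda)E_{i+2,i}$, where $i\in\{0,1\}$, $h$ is even, and $E_{i+2,i}$ is a matrix unit. Let $T'$ be any Darboux operator from the vacuum to the same solution.

The operator $S=T^{-1}T'$ commutes with $\partial^2$, so its coefficients do not depend on $x$. Consequently, if row $i$ of $G_S$ is $(a_0,a_1,a_2,a_3)$, then row $i+2$ is $(\lambda a_2,\lambda a_3,a_0,a_1)$. The matrix $G'=g\,G_S|_o$ equals $g_{T'}$ up to a constant left factor. Reading off three of its entries, we get
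$$
h\,G'_{ii}=\lambda G'_{i,i+2}-G'_{i+2,i},\qquad G'_{ii}(\infty)=1. \tag{13}
$$

(a) Take $i=0$ and $h=c(\lambda-M)^{-1}z$, where $c$ is an even row, $z$ an even column, and $M$ an even supermatrix of format $(p|q)$. Then $T$ has type $(p|q)$.

We choose the entries of $c,M,z$ as follows. Each odd entry is a separate generator of $\Lambda$. Each even entry is a sum $w=\sum_{a=1}^{\nu}\gamma_a\gamma_a'$ over its own set of generators, with $\nu=pq+p+q+1$.

Suppose that $T'$ is a chain of ordinary transformations of total size $d<pq+p+q$. By (11), $\Phi G'$ is a polynomial for some monic $\Phi\in\Lambda_0[\lambda]$ of degree $d$. Then $\Psi=\Phi G'_{00}$ is monic of degree $d$, and $\Psi h$ is a polynomial by (13). Its coefficient of $\lambda^{-1}$ gives
$$
c\,\Psi(M)\,z=0. \tag{14}
$$

We now pass to indeterminates. Consider the compact group that, within each even entry, permutes the pairs and rescales them by $(\gamma_a,\gamma'_a)\mapsto(\zeta\gamma_a,\zeta^{-1}\gamma'_a)$, $|\zeta|=1$. Its invariants form the algebra generated by the entries. This is the polynomial superalgebra on the entries modulo the powers $w^{\nu+1}$.

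Average (14) over this group. Then keep the part of degree $d$ in $M$ and of degree one in each of $c$ and $z$. Since $d+2\le\nu$, no relation intervenes. We conclude that the generic even supermatrix $M$ is annihilated by a monic polynomial
$$
\Psi=\lambda^d+\phi_1\lambda^{d-1}+\dots+\phi_d,
$$
with $\phi_j$ homogeneous of degree $j$ in the entries of $M$. Cayley-Hamilton identities for supermatrices are studied in [13, 14]. The degree estimate needed here follows from super Schur-Weyl duality.

Put $X=1-M$, and let $I$ be the annihilator of the cokernel of $X$ in the polynomial superalgebra on the entries of $X$. Because $\Psi(M)=0$, the scalar matrix $\Psi(1)$ is divisible by $X$. So $\Psi(1)$ is a nonzero element of $I$ of degree at most $d$.

The ideal $I$ is homogeneous. It is stable under the action of $\mathfrak{gl}(p|q)$ by row operations, since these do not change the cokernel up to isomorphism. Every element of $I$ lies in the ideal generated by any one row of $X$. Thus all coordinates of every weight of $I$ are positive.

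The polynomials of degree $l$ form, up to parity, a quotient of a sum of copies of $(\mathbb C^{p|q})^{\otimes l}$. We use the following theorem of Sergeev and of Berele and Regev [15, 16]. This tensor power is a direct sum of simple modules labelled by partitions $\mu$ of $l$ with $\mu_{p+1}\le q$. With $\mu'$ the conjugate partition and $a_+=\max(a,0)$, the module $\mu$ has the two weights
$$
\big(\mu_1,\dots,\mu_p\,\big|\,(\mu'_1-p)_+,\dots,(\mu'_q-p)_+\big),\qquad
\big((\mu_1-q)_+,\dots,(\mu_p-q)_+\,\big|\,\mu_1',\dots,\mu'_q\big).
$$
A module occurring in $I$ therefore has $\mu'_q\ge p+1$ and $\mu_p\ge q+1$. Its diagram has at least $pq+p+q$ boxes. This contradicts $d<pq+p+q$.

(b) Take $i=1$ and $h=\sum_{j=1}^q\epsilon/(\lambda-\lambda_j)$, with distinct $\lambda_j\in\mathbb C$ and $\epsilon$ as in (12). Then $T$ has type $(0|q)$ and satisfies condition (iii) of Theorem 2, so $\hat U=0$.

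If $T'$ has type $(n|0)$, then $G'=G'(\infty)-C(\lambda-M)^{-1}Z$, where $M$ is an $n\times n$ matrix over $\Lambda_0$. The odd rows of $C$ and the odd columns of $Z$ have odd entries.

Reduce (13) modulo $\mathfrak m^3$. The left side becomes $h$. On the right side we may replace $M$ by its body, and those odd entries by their linear parts. Let $n_j$ be the algebraic multiplicity of $\lambda_j$ in the body of $M$. Taking residues at $\lambda_j$ expresses $\epsilon$ as a sum of $2n_j$ products of two linear forms in the generators.

The alternating form $\epsilon$ has rank $2k$, so $4n_j\ge2k$. Summing over $j$ gives $n\ge qk/2$. $\square$

## 4 Conclusions and remarks

The vectorial transformation of [3] and its mirror image, used once each, produce every Darboux operator of the MRSKdV. They give the superdeterminant solutions of [7], and also operators that no iteration of rank one binary steps can reach. With at most three first order steps, they account for monic intertwiners of every order. The proofs are constructive: they compute the data of the two factors from a realization of the symbol.

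Superdeterminants are thus unnecessary, but they are more economical. For type $(p|q)$, the worst case total size of the ordinary determinants lies between $pq+p+q$ and $2pq+p+q$. The upper value is attained by an operator of type $(1|1)$. We have not determined the exact value for general $p$ and $q$. If only one transformation of [3] is allowed, no bound independent of $N$ exists, and the size must in general grow like $Nq$.

Our statements are local and concern finitely generated Grassmann algebras. For holomorphic seeds the resulting identities persist under analytic continuation. We have not considered intertwining operators with a non-invertible leading coefficient.
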